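# How Hard Is It to Decide Whether a Quantum Evolution Has a Local Spin Echo? An Exact Solution in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-qubit evolution is reversed at all times by one layer of single-qubit pulses precisely when its Hamiltonian satisfies $KHK^{-1}=-H$ for some $K\in\mathbf{SU}(2)^{\otimes n}$. We prove that this can be decided exactly, and the pulses constructed, in deterministic time polynomial in the length of the Pauli expansion of $H$. The coefficients are rational, and nothing is assumed about interaction order, coupling topology or degeneracy. More generally, the algorithm decides local unitary equivalence of any two such Hamiltonians. It follows that pointwise local inversion of a propagator and local unitary equivalence of arbitrary multi-qubit density matrices are decidable in time polynomial in the matrix size. In contrast, minimising the least-squares distance used in gradient-flow checks is NP-hard, and three-body interactions can already enforce pulses of exponentially large order.

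## Introduction

Hahn's spin echo [1] undoes an evolution by placing it between pulses on individual spins. In Hamiltonian simulation this is the cheapest way of obtaining $-H$ from $H$. For pair interactions, Wocjan, Janzing and Beth bounded the time overhead of more general pulse sequences [2].

Schulte-Herbrüggen and Spörl [3] asked which multi-qubit interactions are inverted by a single local conjugation. They showed that these are the Hamiltonians which, in *some* local frame, are inverted by $z$-rotations whose angles solve a system of linear congruences. The criterion does not say how to find the frame. For general $H$ they therefore use a gradient flow, which cannot certify a negative answer.

Later work settles restricted versions of the question. Mo, Lin and Wang [4] decide by Gaussian elimination whether one pulse inverts all Hamiltonians with a given Pauli support. There a Pauli pulse suffices. Inversion with several uses of the evolution is studied in [4, 5], and Clifford symmetries have been reduced to graph automorphisms [6].

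For arbitrary local unitaries, the closest work is Kraus's equivalence test for pure states [7]. It fixes local frames from reduced states until only phases remain, but in degenerate cases up to $\lceil n/2\rceil$ unitaries survive as unknowns. Polynomial-time tests are known for torus actions [8], for random three-way tensors [9] and, very recently, for graph states [10]. General-purpose real algebraic geometry [11] covers every case in time $n^{O(n)}$, which is superpolynomial even in the matrix size $N=2^n$. To our knowledge, no polynomial bound was known for general Hamiltonians in either input format.

### Case Distinction and Main Result

Following [3], $H$ is *type-I invertible* if $KHK^{-1}=-H$ for a local unitary $K$. A single propagator $U$ is *pointwise invertible* if $K_1UK_2=U^{-1}$ for local unitaries $K_1,K_2$. The case $K_2\ne K_1^{-1}$ is called *type-II*. Both questions reduce to the following.

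**Theorem.** *Let $H,H'$ be $n$-qubit Hamiltonians, given as lists of Pauli strings with rational coefficients. A deterministic algorithm decides whether $KHK^{-1}=H'$ for some $K\in\mathbf{SU}(2)^{\otimes n}$, using a number of bit operations polynomial in the input length. If so, it returns an exact description of such a $K$, whose factors can be evaluated to $p$ digits in time polynomial in $p$ and the input length.*

### Organisation and Notation

Section I proves the Theorem in three stages. We first treat tensors with $r$ indices in time $2^{O(r)}$. Applying this to marginals on logarithmically many qubits then yields local frames for the whole Hamiltonian. Finally, a torus and a finite group remain, which are handled by permutation-group methods. Section II treats pointwise inversion. Arithmetic details are deferred to the Appendix.

Let $m\ge2$ bound the number of strings in each of $H$ and $H'$. The coefficients of the strings with support exactly $S$ form a tensor $T_S\in(\mathbb R^3)^{\otimes S}$. Conjugation by $K$ acts through a *local rotation* $R=(R_1,\dots,R_n)\in SO(3)^n$, and

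$$KHK^{-1}=H'\iff RT_S=T'_S\ \text{ for all }S .$$

We abbreviate this as $RH=H'$. For any problem $RT=T'$, the solutions form the empty set or a left coset of the stabiliser of $T$. A condition is *valid* if all solutions satisfy it. Whenever a valid condition is found to be unsatisfiable, the algorithm stops with a negative answer.

The real spin-$s$ representation $V_s$ is realised on harmonic polynomials of degree $s$. Its invariant inner product and the Clebsch–Gordan maps can be taken rational. *Height* means absolute logarithmic Weil height (Appendix A), which for rational numbers is essentially bit length. *Bounded* means bounded by an absolute constant.

## I. Local Inversion of One-Parameter Groups

### Prelude: Geometry of Anchors and Links

We record information on solutions in two forms.

- An **anchor** at qubit $i$ is a condition $R_ip=p'$, where $p,p'\in V_s$, $p\ne0$ and $s\in\{2,4,6\}$.
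- A **link** between qubits $i\neq j$ is a condition $R_j=L'R_iL^{-1}$, where $L,L'\in SO(3)$.

Every proper closed subgroup of $SO(3)$ is conjugate to a subgroup of one of three groups:

- the stabiliser $D_\infty$ of the $z$-axis as a line;
- the group $\mathrm{Oct}$ of signed permutation matrices of determinant one;
- the icosahedral group $\mathrm{Ico}$, taken with entries in $\mathbb Q(\sqrt5)$.

These fix non-zero vectors in $V_2$, $V_4$ and $V_6$, respectively.

**Lemma 1.** *A left coset of a proper closed subgroup $G$ of $SO(3)$ or $SO(3)^2$ satisfies an anchor or a link.*

**Proof:** If the projection of $G$ to factor $i$ is proper, it fixes some $p\neq0$ as above, and $R_ip$ is constant on the coset. Otherwise $G<SO(3)^2$ projects onto both factors. As $SO(3)$ is simple, Goursat's lemma makes $G$ the graph of a continuous automorphism, which is inner: $G=\{(g,LgL^{-1})\}$. On the coset $(a,b)G$ one has $R_2=(bLa^{-1})R_1L^{-1}$. ∎

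Given a collection of valid anchors and links, we propagate them along the graph of links, much as frames are propagated in [12]. In each connected component choose a root $o$ and a spanning tree. Composing links along the tree gives

$$R_i=P_i'R_oP_i^{-1},\qquad P_o=P_o'=\mathbb 1. \tag{1}$$

A further link between $i$ and $j$ then reads $R_oMR_o^{-1}=M'$, with $M=P_j^{-1}LP_i$. If $M\ne\mathbb 1$, the traceless symmetric part of the rotation $M$ is non-zero and gives an anchor in $V_2$. By (1), an anchor at one qubit yields anchors throughout its component.

We call the components in which no anchor arises **free blocks**, and all other qubits **anchored**. The **residual group** $\Delta$ consists of the local rotations $g$ with $g_i=\mathbb 1$ on anchored qubits and $g_j=Lg_iL^{-1}$ for every link. On a free block $B$ this means $g_i=P_iQ_BP_i^{-1}$ with $Q_B\in SO(3)$ arbitrary. Enlarging the collection can only shrink $\Delta$.

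At each anchored qubit we now redefine the frames $P_i,P'_i$ so that

$$R_i\in P_i'\,\Gamma_i\,P_i^{-1},\qquad \Gamma_i\in\{D_\infty,\mathrm{Oct},\mathrm{Ico}\}, \tag{2}$$

is valid. This is possible because the stabiliser of $p$ is a proper closed subgroup. Write $\prod_i\Gamma_i=\mathbb T\rtimes F$. Here $\mathbb T$ is the torus of $z$-rotations on the $D_\infty$-qubits. The finite group $F$ is a product of copies of $\{\mathbb 1,\mathrm{diag}(1,-1,-1)\}$, $\mathrm{Oct}$ and $\mathrm{Ico}$. Each factor has order at most $60$, and the exponent of $F$ divides $60$.

**Lemma 2 (normal form).** *Let valid rational anchors and links of height at most $h$ be given for $RT=T'$ on $n$ qubits.*

1. *Frames with entries of bounded degree over $\mathbb Q$ and of height $O(n(h+1))$ can be computed in polynomial time.*
2. *Every solution has the form $R=P'\,t\,w\,Q\,P^{-1}$ with $t\in\mathbb T$ and $w\in F$, where $Q$ acts on all qubits of a free block $B$ by the rotation $Q_B$ of its root.*
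3. *If $T$ is $\Delta$-invariant, such an $R$ is a solution if and only if*
$$t\,w\,\tilde T=\tilde T',\qquad\text{where }\ \tilde T:=P^{-1}T,\quad \tilde T':=P'^{-1}T'. \tag{3}$$

**Proof:** Part 1 is shown in Appendix A. Part 2 combines (1) and (2). For part 3, $PQP^{-1}\in\Delta$ implies $Q\tilde T=\tilde T$. ∎

For fixed $w$, write (3) in the basis $e_z,\ e_x\pm \mathrm ie_y$. It becomes a system of *phase equations*

$$t^{\lambda_\mu}c_\mu=c'_\mu\qquad(\mu=1,2,\dots), \tag{4}$$

where $t^\lambda=\prod_i t_i^{\lambda_i}$, $|t_i|=1$, and the $\lambda_\mu$ are integer vectors. These generalise the congruences of [3].

**Lemma 3.** *Solvability of (4) is decidable in polynomial time, even if the algebraic numbers $c_\mu,c'_\mu$ are given separately, without a common number field. If (4) is solvable, one obtains a solution whose angles are explicit rational combinations of the numbers $\arg(c'_\mu/c_\mu)$.*

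For Gaussian rationals the decision procedure is in [8]. Appendix C gives the extension.

### Algebra I: Spherical Tensors on Few Qubits

We need enough anchors and links to make $T$ invariant under $\Delta$. A pure state cannot be maximally mixed on the larger side of a bipartition, a fact that also limits the number of unknowns in [7]. Here we iterate it until at most two rotations are involved.

**Lemma 4.** *Let $V=\bigotimes_{B\in\Sigma}V_{s_B}$, with $s_B\ge1$ and $\sum s_B\le r$, be a representation of $SO(3)^\Sigma$. Let $0\ne X\in V\otimes\mathbb C$. Suppose that $A\subseteq\Sigma$ satisfies*

$$(\dim V_A)^2>\dim V,\qquad V_A:=\textstyle\bigotimes_{B\in A}V_{s_B}. \tag{5}$$

*Then one can construct an equivariant map $\Psi$ with $\Psi(X)\ne0$, insensitive to the phase of its argument, from $V\otimes\mathbb C$ to a non-trivial real irreducible representation of one or two factors in $A$.*

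*The map is a composition of at most $1+\lceil\log_2r\rceil$ quadratic maps. These act between spaces of dimension $2^{O(r)}$ and have rational coefficients of total length $2^{O(r)}$. All spins involved are at most $4r^2$.*

**Proof:** The operator $\rho=\operatorname{tr}_{\Sigma\setminus A}XX^\dagger$ is non-zero. Its rank is at most $\dim V/\dim V_A<\dim V_A$, so it is not scalar. In

$$\operatorname{End}V_A=\bigotimes_{B\in A}(V_0\oplus V_1\oplus\dots\oplus V_{2s_B})$$

the scalars form the only trivial summand. Hence the real or imaginary part of $\rho$ has a non-zero component in a non-trivial irreducible summand. Taking this component is the first quadratic map.

If the component involves $k\ge3$ factors of non-zero spin, the $\lfloor k/2\rfloor+1$ factors of largest spin again satisfy (5), and we repeat the step. Each repetition at least halves $k-2$, so at most $\lceil\log_2r\rceil$ are needed.

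Each step at most doubles the spins and multiplies the dimension by at most $2^{|A|}$. The successive sizes $|A|$ sum to $O(r)$, and $\dim V\le3^r$. The projections are found by rational linear algebra in dimension $2^{O(r)}$. ∎

The next lemma, proved in Appendix B, is an effective form of Lemma 1. What matters is that its height bound depends neither on the number of vectors nor on the degree of their field.

**Lemma 5.** *Consider a problem $RT=T'$ with rational data. Let $\mathcal Y,\mathcal Y'$ be finite subsets of a non-trivial irreducible representation of $R_i$, or of $(R_i,R_j)$, with spins at most $\delta$, where $\delta\geq2$. Suppose that $\mathcal Y$ contains a non-zero vector and that $R\mathcal Y=\mathcal Y'$ is valid. Let each vector have height at most $h$ and coordinates in a given real number field.*

*Then, in time polynomial in the size of $\mathcal Y$, $\mathcal Y'$ and the field, one either finds that there is no solution, or obtains a valid rational anchor or link on these qubits of height $\delta^{O(1)}(h+1)$.*

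**Proposition 1.** *Let $T,T'\in(\mathbb Q^3)^{\otimes r}$ have total bit length $\ell$. Let each tensor index be assigned to a qubit, possibly several to the same one. In time $2^{O(r)}\ell^{O(1)}$ one either finds that $RT=T'$ has no solution, or computes valid rational anchors and links whose residual group fixes $T$.*

**Proof:** Start with the empty collection and enlarge it in rounds. Let $d_{\max}$ be the largest dimension of an irreducible representation of the current $\Delta$ in which $T$ has a non-zero component. Initially $d_{\max}\le3^r$, and we are finished when $d_{\max}=1$.

*(i) One round.* Take the frames of Lemma 2. Use the basis $e_z,e_x\pm\mathrm ie_y$ on anchored qubits and the Clebsch–Gordan decomposition on each free block. The complexified tensor space splits into summands $V\otimes\mathbb C$ as in Lemma 4, where $\Sigma$ is a set of free blocks. On each summand $\mathbb T$ acts by a phase.

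For every summand in which $\tilde T$ has a component $X\ne0$, and every $A$ satisfying (5), construct $\Psi$. Precede it by the projection onto that summand, and put

$$\mathcal Y=\{\Psi(v\tilde T):v\in F\},\qquad \mathcal Y'=\{\Psi(v\tilde T'):v\in F\}.$$

Every solution satisfies $\tilde T'=twQ\tilde T$. Since $F$ normalises $\mathbb T$ and commutes with $Q$,

$$\Psi(v\tilde T')=Q\,\Psi(vw\tilde T).$$

Hence $Q\mathcal Y=\mathcal Y'$ is a valid condition on the roots of one or two blocks of $A$. Lemma 5 anchors a block of $A$ or links two of them. At the end of the round, add all these conditions to the collection.

*(ii) Progress.* Each new free block is a union of old ones. Consider a summand $V$ of dimension $d$ in which $\tilde T$ had a non-zero component. Suppose the new free block $\beta$ contains $q_\beta\geq1$ members of $\Sigma$, and choose one of largest spin $s_\beta$. Let $A$ be the set of chosen blocks.

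No block of $A$ has been anchored and no two have been linked. So $A$ violates (5), that is, $\dim V_A\le d^{1/2}$.

Under the new residual group, block $\beta$ carries spin at most $q_\beta s_\beta$. Every irreducible constituent of $V$ therefore has dimension at most $\dim V_A\prod_\beta q_\beta$. We have $q\le2^{q-1}\le(3^{q-1})^{2/3}$. Moreover $\prod_\beta3^{q_\beta-1}\le d/\dim V_A$, since every unchosen block contributes a factor of at least $3$ to $d$. The dimension is thus at most

$$\dim V_A\,(d/\dim V_A)^{2/3}\le d^{5/6}.$$

So a round replaces $d_{\max}$ by at most $d_{\max}^{5/6}$. After $O(\log r)$ rounds $d_{\max}<3$, which forces $d_{\max}=1$.

*(iii) Cost.* A round treats at most $3^r2^r$ pairs $(X,A)$, and $|F|\le60^r$. The frames, together with $\sqrt5$, generate a field of degree $2^{O(r)}$. This degree does not accumulate, because only rational data pass to the next round.

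Let $h$ bound the heights of the input and of each current condition. By Lemma 2 and Appendix A, the tensors $v\tilde T$ and $v\tilde T'$ have height $r^{O(1)}(h+1)$. Each of the $O(\log r)$ quadratic maps at most doubles the height and adds $2^{O(r)}$. By Lemma 5 with $\delta=4r^2$, the new conditions have height at most $r^{O(1)}h+2^{O(r)}$.

Throughout the $O(\log r)$ rounds, the heights thus stay below

$$r^{O(\log r)}\big(\ell+2^{O(r)}\big)=2^{O(r)}\ell .$$

Hence every round takes time $2^{O(r)}\ell^{O(1)}$. ∎

Two special conditions at a qubit $i$ will be called **axis conditions**:

$$\text{(a)}\ \ R_i\in\mathrm{Oct},\qquad\qquad \text{(b)}\ \ R_ie_a=\pm e_b\quad\text{for given }a,b\in\{x,y,z\}.$$

Both give rational anchors. For (a) use the harmonic part of $x^4+y^4+z^4$, and for (b) the traceless parts of $e_ae_a^{\mathsf T}$ and $e_be_b^{\mathsf T}$.

**Corollary 1.** *In time $2^{O(r)}\ell^{O(1)}$ one can decide whether $RT=T'$ is solvable, and which axis conditions are valid.*

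**Proof:** Apply Proposition 1 and test (3) for each $w\in F$ by Lemma 3. Suppose solutions exist. If $i$ lies in a free block, $R_i$ is arbitrary and no axis condition is valid. If $\Gamma_i$ is finite, $R_i$ is determined by $w$ and can be inspected.

Let $\Gamma_i=D_\infty$, and fix a $w$ for which (4) is solvable. Let $q$ be the order of the $i$th unit vector modulo the lattice spanned by the $\lambda_\mu$. Then $t_i$ takes exactly $q$ values, or all values if $q=\infty$. The axis condition holds either for all $t_i$, or for at most $24$ explicit algebraic values $\zeta$. In the latter case, count the $\zeta$ for which (4) together with $t_i=\zeta$ is solvable, and compare the count with $q$. ∎

### Extension to Interactions of Arbitrary Order

Proposition 1 is too slow for long Pauli strings. However, a local rotation between two sparse tensors must send almost every letter of a string to a coordinate axis. Say that $R_i$ **mixes** the letter $a$ if $R_ie_a$ has at least two non-zero entries, and let $\|T\|_0$ count non-zero entries. The following is an uncertainty relation in the spirit of Donoho and Stark [13].

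**Lemma 6.** *Let $T$ have a non-zero entry at the index string $u$. If $R$ mixes $k$ letters of $u$, then $\|T\|_0\,\|RT\|_0\ge2^k$.*

**Proof:** The unmixed columns of $R_i$ are signed unit vectors. By orthogonality, the mixed columns form an invertible block $\hat R_i$ on the remaining rows.

Restrict $T$ to the strings that have mixed letters in the $k$ positions concerned and agree with $u$ elsewhere. This gives a tensor $X\ne0$. Up to sign, $\hat RX:=(\hat R_1\otimes\dots\otimes\hat R_k)X$ is a subtensor of $RT$. We show $\|X\|_0\|\hat RX\|_0\ge2^k$ by induction, the case $k=0$ being trivial.

Write $X=\sum_ae_a\otimes X_a$ and $Y_a=(\hat R_2\otimes\dots\otimes\hat R_k)X_a$. If only one $X_a$ is non-zero, then $\|X\|_0=\|X_a\|_0$ and $\|\hat RX\|_0\ge2\|Y_a\|_0$. Otherwise take the sparsest non-zero $X_a$. Then $\|X\|_0\ge2\|X_a\|_0$, and $\|\hat RX\|_0\ge\|Y_a\|_0$ because $\hat R_1$ is invertible. Either way the product gains a factor $2$. ∎

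For $A\subseteq S$ define the marginal $\rho_A=\operatorname{tr}_{S\setminus A}T_ST_S^{\mathsf T}$, and likewise $\rho'_A$ from $T'_S$. Each has $2|A|$ indices and at most $m^2$ non-zero entries. The condition $R\rho_A=\rho'_A$ is valid for $RH=H'$, and hence so are all its consequences.

Given a list of axis conditions, call a letter $a\in\{x,y,z\}$ at qubit $i$ **rigid** if the list contains (a) at $i$, or (b) at $i$ with this $a$. Put $\kappa=\lfloor16\log_2m\rfloor$.

**Proposition 2.** *In polynomial time one either finds that $RH=H'$ has no solution, or computes valid axis conditions, at most one per qubit, such that every string of $H$ has at most $\kappa$ non-rigid letters in its support.*

**Proof:** Suppose a string $u$ with support $S$ has more than $\kappa$ non-rigid letters, and let $A$ consist of $\kappa+1$ of their positions. Let $C_A$ be the solution set of $R\rho_A=\rho'_A$, and $G_A$ the stabiliser of $\rho_A$. Corollary 1 applies in polynomial time, since $|A|=O(\log m)$. Assume $C_A\neq\emptyset$.

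The diagonal entry of $\rho_A$ at $u|_A$ is positive. If an element of $C_A$ mixes $k$ letters of $u|_A$, Lemma 6 gives $2^{2k}\le m^4$, so $k\le2\log_2m$.

Draw $R$ uniformly from the compact coset $C_A$. The line through $R_ie_{u_i}$ is then uniformly distributed over a rotated orbit of $G_A$, which contains at most three coordinate axes. So if some element of $C_A$ mixes $u_i$, a random element does so with probability at least $1/4$. Taking expectations, this happens for at most $8\log_2m$ positions $i$. The same bound holds for $G_A$.

As $|A|>16\log_2m$, there is an $i\in A$ at which no element of $C_A$ or $G_A$ mixes $u_i$. There are two cases.

- If $G_A$ preserves the axis $u_i$, all elements of $C_A$ send it to the same axis, and (b) is valid.
- Otherwise some $g\in G_A$ sends it to a second coordinate axis. For $R\in C_A$ also $Rg\in C_A$, so $R_i$ has two unmixed columns, and (a) is valid.

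Corollary 1 thus finds a condition that makes a further letter rigid. Two conditions (b) for different letters at one qubit imply (a), and (a) supersedes (b). The process therefore ends after at most $2n$ steps. ∎

**Proposition 3.** *In polynomial time one either finds that $RH=H'$ has no solution, or extends these axis conditions to a collection of valid rational anchors and links whose residual group fixes $H$.*

**Proof:** Fix a support $S$ occurring in $H$. Let $S_0$ be the set of its qubits without an axis condition, so $|S_0|\le\kappa$. Write

$$T_S=\sum_u e_u\otimes X_u,$$

where $u$ runs over at most $m$ strings on $S\setminus S_0$ and $X_u$ is a real tensor on $S_0$.

By the usual halving argument, one of these strings is distinguished from all others by at most $\log_2m$ positions. Indeed, pick a position where the remaining strings disagree, keep those with the rarest letter occurring there, and repeat. Remove the string so isolated and start again. This orders the strings as $u_1,u_2,\dots$ and gives sets $A_\nu$ of size at most $\log_2m$, such that $u_\nu$ differs on $A_\nu$ from every later string.

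Apply Proposition 1 to all the marginals $\rho_{A_\nu\cup S_0}$, for all $S$, and unite the results with the axis conditions. The final residual group $\Delta$ fixes all these marginals and acts trivially on $S\setminus S_0$.

The diagonal block of $\rho_{A_\nu\cup S_0}$ at $u_\nu|_{A_\nu}$ equals $X_{u_\nu}X_{u_\nu}^{\mathsf T}$ plus some terms $X_{u_\mu}X_{u_\mu}^{\mathsf T}$ with $\mu<\nu$. By induction on $\nu$, the group $\Delta$ fixes every $X_{u_\nu}X_{u_\nu}^{\mathsf T}$, and so maps $X_{u_\nu}$ to $\pm X_{u_\nu}$. Being connected, it fixes $X_{u_\nu}$. Hence it fixes $T_S$. ∎

### Algebra II: Tori and Towers of Finite Groups

Apply Lemma 2 to the collection of Proposition 3, with the following choices in (2).

- Under condition (a), take $\Gamma_i=\mathrm{Oct}$ and $P_i=P'_i=\mathbb 1$.
- Under condition (b), take $\Gamma_i=D_\infty$ and $P_i,P_i'\in\mathrm{Oct}$ with $P_ie_z=e_a$ and $P'_ie_z=e_b$.

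It remains to solve $g\tilde H=\tilde H'$ for $g\in\mathbb T\rtimes F$, where $F$ may be exponentially large.

Split the Hermitian operators on each qubit into subspaces called **cells**. One cell is always $\mathbb R\mathbb 1$. The others are the three axes under (a), the $z$-axis and the $xy$-plane under (b), and the whole traceless space otherwise. A **pattern** $\omega$ is a choice of one cell per qubit, and $\tilde H_\omega$ is the component of $\tilde H$ in their tensor product. The torus fixes all patterns, and $F$ permutes them.

The frames carry each Pauli string into a single pattern. Hence the sets $\mathcal P,\mathcal P'$ of patterns occurring in $\tilde H,\tilde H'$ have at most $m$ elements and can be read off the input. By Proposition 2, a pattern in $\mathcal P$ has at most $\kappa$ cells of dimension greater than one. Its component thus has at most $3^\kappa$ coordinates, in a field of degree $2^{O(\kappa)}$, and is computable in polynomial time.

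We regard $F$ as a permutation group on $O(n)$ points and use two known results.

**(F1)** For two vertex-coloured hypergraphs with colour classes of bounded size, the coset of colour-preserving isomorphisms is computable in polynomial time [14].

**(F2)** Let a permutation group $E$ be given by generators, and let $E'\le E$ have index at most $q$ and a polynomial-time membership test. Then generators and coset representatives for $E'$ are computable in time polynomial in $q$ and the input size. This is the tower-of-groups method of Babai and of Furst, Hopcroft and Luks [15].

Suppose a subset of a coset $wE$ has a membership test and is known to be empty or a left coset of $E'$. By (F2) it can be computed by testing $w$ times each representative. We call this a *refinement* of index at most $q$.

Take the cells as vertices and the patterns as hyperedges. Give the three axes at each qubit under (a) a common colour, and every other cell a colour of its own. Since $\mathrm{Oct}$ induces all permutations of the axes, (F1) yields the coset $w_0F_0$ of elements of $F$ that map $\mathcal P$ onto $\mathcal P'$. If there are none, there is no solution. Otherwise replace $\tilde H'$ by $w_0^{-1}\tilde H'$. Then $\mathcal P'=\mathcal P$, and all solutions lie in $\mathbb T\rtimes F_0$.

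**Lemma 7.** *The kernel of the action of $F_0$ on an orbit $\Omega\subseteq\mathcal P$ has index at most $m^3$.*

**Proof:** Let $E$ be a normal subgroup of $F_0$ that moves some $\omega\in\Omega$, say at qubit $i$. The elements of $E$ fixing all cells at $i$ form a subgroup $E'$ of index at most $6$, again normal in $F_0$. The $E$-orbit of $\omega$ splits into at least two $E'$-orbits. All orbits of a normal subgroup on $\Omega$ have the same size, so this size is at least halved. Starting from $F_0$, at most $\log_2m$ steps lead into the kernel, and $6^{\log_2m}\le m^3$. ∎

A bar will denote the image in $F$.

**Lemma 8.** *Let $G\le\mathbb T\rtimes F$ be a closed subgroup fixing the pattern $\omega\in\mathcal P$, and let $G'$ be the stabiliser of $\tilde H_\omega$ in $G$. Then $[\bar G:\bar G']\le2\cdot60^{2\kappa}$.*

**Proof:** Let $J$ be the set of qubits at which the cell of $\omega$ has dimension greater than one. On the subspace belonging to $\omega$, an element $g\in G$ acts as $\epsilon(g)\,g_J$. Here $\epsilon(g)=\pm1$ is a character arising from the one-dimensional cells, and it is trivial on $G\cap\mathbb T$.

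Let $G_1$ consist of the $g\in G$ with $\epsilon(g)=1$ and $g_J\in\mathbb T_J$. This subgroup contains $G\cap\mathbb T$ and has index at most $2\cdot60^\kappa$. Restriction to $J$ induces a homomorphism

$$\bar G_1=G_1/(G\cap\mathbb T)\ \longrightarrow\ \mathbb T_J/(G\cap\mathbb T)_J .$$

The target is a torus of dimension at most $\kappa$. The image has exponent dividing $60$, so it has at most $60^\kappa$ elements. An element of the kernel has a lift $g\in G_1$ with $g_J=\mathbb 1$. This lift fixes $\tilde H_\omega$, so the kernel lies in $\bar G'$. ∎

**Proposition 4.** *The equation $g\tilde H=\tilde H'$ can be decided and solved in $\mathbb T\rtimes F_0$ in polynomial time.*

**Proof:** For $\mathcal W\subseteq\mathcal P$ put

$$C_{\mathcal W}=\{g\in\mathbb T\rtimes F_0:\ g\tilde H_\omega=\tilde H'_{g\omega}\ \text{ for all }\omega\in\mathcal W\},$$

and define $G_{\mathcal W}$ in the same way with $\tilde H$ in place of $\tilde H'$. Membership of a given $w$ in $\bar C_{\mathcal W}$ or $\bar G_{\mathcal W}$ amounts to at most $m3^\kappa$ phase equations. Lemma 3 decides it.

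Suppose $E\le F_0$ preserves $\mathcal W$. Within $w(\mathbb T\rtimes E)$, the set $C_{\mathcal W}$ consists of the elements taking $\sum_{\omega\in\mathcal W}\tilde H_\omega$ to $\sum_{\omega\in w\mathcal W}\tilde H'_\omega$. Hence $\bar C_{\mathcal W}\cap wE$ is empty or a left coset of the group $\bar G_{\mathcal W}\cap E$.

Start from $\bar C_\emptyset=F_0$. Assume $\bar C_{\mathcal W}$ is known for a union $\mathcal W$ of $F_0$-orbits. Let $\Omega$ be a further orbit and $E$ the kernel of the action on it. For each of the at most $m^3$ cosets $wE$ in $F_0$, proceed as follows.

1. Compute $\bar C_{\mathcal W}\cap wE$. By Lemma 7, this is a refinement of index at most $m^3$.
2. Add the patterns of $\Omega$ one at a time. Each is fixed by $E$, so by Lemma 8 each addition is a refinement of index at most $2\cdot60^{2\kappa}=m^{O(1)}$.

The union of the resulting non-empty cosets $w_\nu E_\nu$ is $\bar C_{\mathcal W\cup\Omega}$. Unless empty, it is itself a coset, so it equals $w_1$ times the group generated by the $E_\nu$ and the $w_1^{-1}w_\nu$. Generating sets are kept of polynomial size by sifting [15].

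After at most $m$ orbits we know $\bar C_{\mathcal P}$. If it is non-empty, choose $w$ in it and obtain $t$ from Lemma 3. ∎

### Example: Three-Body Interactions Requiring Fine Angles

No fixed finite set of single-qubit pulses, such as the Pauli or Clifford gates, could replace the torus. On qubits $c,a_1,b_1,\dots,a_k,b_k$ consider

$$H=\sigma_z^c+\sum_j\sigma_z^c(\sigma_z^{a_j}+\sigma_z^{b_j})+\Big(\sum_j\sigma_z^c\sigma_+^{a_j}\sigma_-^{b_j}+\sigma_+^{a_1}\sigma_+^{b_1}+\sum_{j\ge2}\sigma_-^{a_{j-1}}\sigma_+^{a_j}\sigma_+^{b_j}+\text{h.c.}\Big).$$

Terms of different support must be inverted separately. Those outside the large bracket force $R_ce_z=-e_z$ and make all other pulses $z$-rotations. Those inside require a common angle $\phi_j$ on $a_j$ and $b_j$, with

$$2\phi_1\equiv\pi,\qquad 2\phi_j\equiv\pi+\phi_{j-1}\pmod{2\pi}.$$

So $H$ is type-I invertible, and in every solution $\phi_k$ is an odd multiple of $\pi/2^k$. As $\cos\phi_k$ has degree $2^{k-1}$, the algorithm specifies pulses by frames and angles rather than by minimal polynomials of their entries.

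### Relation to Gradient Flows

The flows of [3] aim at the global minimum of $\|KHK^{-1}+H\|_2^2$. Finding this minimum is a harder task than testing whether it vanishes, unless P = NP.

**Proposition 5.** *Computing this minimum over $\mathbf{SU}(2)^{\otimes n}$ is NP-hard, already for Ising interactions.*

**Proof:** Let $H=\sum_{\{i,j\}\in\mathcal E}\sigma_z^i\sigma_z^j$ and $c_i=(R_i)_{zz}\in[-1,1]$. Then

$$2^{-n}\|KHK^{-1}+H\|_2^2=\sum_{\{i,j\}\in\mathcal E}(2+2c_ic_j).$$

This is affine in each $c_i$, so the minimum is attained with all $c_i=\pm1$. It equals four times the number of edges outside a maximum cut, which is NP-hard to compute [16]. ∎

### Synopsis on Type-I

**Proof of the Theorem:** Propositions 2 and 3 either reject, or supply valid anchors and links whose residual group fixes $H$. By Lemma 2, the problem is then equivalent to (3), which Proposition 4 solves.

Setting $Q=\mathbb 1$ gives $R=P'w_0twP^{-1}$. Here $P,P',w_0,w$ have explicit algebraic entries, and the angles of $t$ are those of Lemma 3. All of these can be evaluated to $p$ digits in polynomial time. Any lifts of the $R_i$ to $\mathbf{SU}(2)$ give $K$. ∎

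**Corollary 2 (local time reversal).** *Type-I invertibility of a rational Pauli sum is decidable in polynomial time. So is the existence of one local $K$ with $KH_\nu K^{-1}=H'_\nu$ for a whole list of such sums. In particular, one can decide whether some interactions can be inverted while others are preserved.*

**Proof:** For the first claim take $H'=-H$. For the second, compare and remove the traces. Add one ancilla qubit for each $\nu$, and apply the Theorem to $\sum_\nu(H_\nu+\mathbb 1)\otimes\sigma_z^{\nu}$ and its primed counterpart. The single-qubit terms force each ancilla rotation to fix $e_z$. The terms involving ancilla $\nu$ then read $KH_\nu K^{-1}=H'_\nu$. ∎

## II. Pointwise Inversion of Propagators

Operators are now given as $N\times N$ matrices with Gaussian rational entries. Their Pauli expansions have at most $N^2$ terms.

**Corollary 3.** *The following are decidable in time polynomial in $N$ and the bit length of the entries:*

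1. *whether two matrices, for instance two density matrices, are conjugate under a local unitary;*
2. *whether a unitary $U$ satisfies $K_1UK_2=U^{-1}$ for some $K_1,K_2\in\mathbf{SU}(2)^{\otimes n}$, either exactly or up to a global phase.*

**Proof:** (1) Apply Corollary 2 to the Hermitian and anti-Hermitian parts.

(2) Let $\psi=\operatorname{vec}U$ and $\psi'=\operatorname{vec}U^\dagger$. As in [3], the equation reads $\hat K\psi=\psi'$, where $\hat K=K_2^{\mathsf T}\otimes K_1$ ranges over $\mathbf{SU}(2)^{\otimes2n}$. Up to a phase, this is part (1) for $\psi\psi^\dagger$ and $\psi'\psi'^\dagger$.

For the exact equation let $\varepsilon=(\mathrm i\sigma_y)^{\otimes2n}$, so that $\varepsilon\hat K^{-1}=\hat K^{\mathsf T}\varepsilon$. Then

$$\hat K\,(\psi\psi^{\mathsf T}\varepsilon)\,\hat K^{-1}=(\hat K\psi)(\hat K\psi)^{\mathsf T}\varepsilon .$$

This equals $\psi'\psi'^{\mathsf T}\varepsilon$ if and only if $\hat K\psi=\pm\psi'$. The sign can be absorbed into $K_1$, since $-\mathbb 1\in\mathbf{SU}(2)^{\otimes n}$. So part (1) applies again. ∎

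Applying part (1) to $U$ and $U^{-1}$ tells in addition whether $K_2=K_1^{-1}$ is possible, or whether a type-II pair is required.

### Conclusion

The normal form of [3] characterises type-I invertibility up to an unknown local frame. We have shown that suitable frames, the discrete choices and the rotation angles can all be found in time polynomial in the length of the Pauli expansion. The same algorithm settles pointwise inversion and the local unitary equivalence of mixed multi-qubit states in time polynomial in the matrix size.

The result concerns exact input and asymptotic complexity. The exponents in our bounds are very large, and no practical implementation is claimed. The Theorem does not include the graph-state result [10], where an exponentially long Pauli sum is specified by generators. Whether it extends to qudits of fixed dimension is left open.

## Appendix

### A. Heights and Frames

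Let $h(x)$ be the absolute logarithmic Weil height of $(1:x_1:\dots:x_k)$. We use the following standard facts [17].

- Heights are invariant under Galois conjugation and subadditive under concatenation of tuples. Division by a non-zero number adds at most the height of that number.
- Let $y$ arise from $x$ by rational polynomials of degree at most $d$, each with at most $q$ monomials, whose coefficients have joint height $\beta$. Then $h(y)\le d\,h(x)+\beta+\log q$.
- A root of a non-zero polynomial with coefficient tuple $x$ has height at most $h(x)+\log2$.
- A number of degree $d$ and height $h$ has a description of length polynomial in $d$ and $h$.

Arithmetic and factorisation in an explicitly given number field take polynomial time [18]. So do quantifier elimination and the computation of sample points over the reals, provided the number of variables is bounded [11].

**Proof of Lemma 2, part 1:** The frames (1) and the propagated anchors involve products of $O(n)$ rational matrices. They therefore have height $O(n(h+1))$.

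For an anchor $(p,p')$ we need $P,P'\in SO(3)$ and one of the three groups $\Gamma$ such that $Rp=p'$ implies $R\in P'\Gamma P^{-1}$. This is a fixed first-order condition over the reals, satisfiable for every $p\ne0$. By semialgebraic choice [19], a solution is given by a fixed semialgebraic function of $(p,p')$, defined over $\mathbb Q$.

The graph of each coordinate of this function is described by a fixed finite list of integer polynomials. Its value is a root of one of them that does not vanish identically at $(p,p')$, since otherwise the fibre of the graph would contain an interval. The value thus has bounded degree and height $O(h(p,p')+1)$, and it is computable in polynomial time. ∎

### B. Rational Anchors and Links of Small Height

**Lemma 9.** *Let $Y,Y'$ be real vectors in a representation of $SO(3)^k$. The complex polynomials in the entries of $R$ that vanish on $C=\{R:RY=Y'\}$ form the ideal generated by the entries of $R_i^{\mathsf T}R_i-\mathbb 1$, $\det R_i-1$ and $RY-Y'$.*

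**Proof:** Over $\mathbb C$, these equations define the empty scheme or a translate of the stabiliser group scheme of $Y$. By Cartier's theorem, affine group schemes in characteristic zero are reduced [20]. So the ideal is radical, and it suffices to show that $C$ is Zariski dense in the set of complex solutions.

Write a complex solution in polar form $R\,e^{\mathrm i\xi}$, with $R\in SO(3)^k$ and $\xi\in\mathfrak{so}(3)^k$. The vector $e^{\mathrm i\xi}Y=R^{-1}Y'$ is real, so it equals its conjugate $e^{-\mathrm i\xi}Y$. Hence $e^{2\mathrm i\xi}Y=Y$. As $\mathrm i\xi$ acts as a Hermitian operator, $\xi Y=0$.

Therefore $Re^{z\xi}\in C$ for all real $z$. By analyticity, a polynomial vanishing on $C$ also vanishes at $z=\mathrm i$. ∎

We also need Hermann's bound [21]. If $f$ lies in the ideal generated by polynomials $f_1,\dots,f_q$ of degree at most $d$ in $\nu$ variables, then $f=\sum g_\mu f_\mu$ with $\deg g_\mu\le\deg f+(qd)^{2^\nu}$.

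**Proof of Lemma 5:**

*(i) Existence and computation.* Let $C^*$ be the set of all elements of $SO(3)$, or of $SO(3)^2$, that map $\mathcal Y$ onto $\mathcal Y'$. If it is empty, there is no solution. Otherwise it is a coset of the stabiliser of the set $\mathcal Y$. This stabiliser is proper: a connected group preserving a finite set fixes its elements, while the representation has no non-zero fixed vector.

By Lemma 1, the linear space

$$\mathcal Z=\{(Z,Z')\in W\times W:\ RZ=Z'\ \text{ for all }R\in C^*\}$$

is non-zero for one of the following spaces $W$: either $V_2$, $V_4$ or $V_6$ at one of the qubits, or the $3\times3$ matrices with action $Z\mapsto R_jZR_i^{\mathsf T}$.

The space $\mathcal Z$ is defined by a formula of polynomial size in a bounded number of real variables, one of which represents a primitive element of the field. So its reduced echelon basis is computable in polynomial time.

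*(ii) Height.* Choose a basis $Y_1,\dots,Y_q\in\mathcal Y$ of the span of $\mathcal Y$, so that $q\le(2\delta+1)^2$. Then $C^*$ is a finite union of sets $\{R:RY_\mu=Y'_\mu\text{ for all }\mu\}$ with $Y'_\mu\in\mathcal Y'$. The space $\mathcal Z$ is the intersection of the analogous spaces for these sets. Since $\dim W$ is bounded, a bounded number of them already have intersection $\mathcal Z$.

For one such set, Lemma 9 turns the condition on $(Z,Z')$ into ideal membership of the entries of $RZ-Z'$. These have degree at most $6$ in at most $18$ variables. The ideal has $\delta^{O(1)}$ generators of degree $O(\delta)$. By Hermann's bound, membership is expressed by a linear system of size $\delta^{O(1)}$, whose coefficients have joint height $\delta^{O(1)}(h+1)$. By Cramer's rule, the reduced echelon basis of $\mathcal Z$ has height $\delta^{O(1)}(h+1)$.

*(iii) Descent to $\mathbb Q$.* Take a basis vector $(Z,Z')$. Then $Z\ne0$, and $RZ=Z'$ is valid for the original problem $RT=T'$. By Lemma 9, the vanishing ideal of that problem has rational generators. So all Galois conjugates of $(Z,Z')$ give valid conditions, and so does their span.

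This span is also spanned by the rational coefficient vectors of $(Z,Z')$ in a $\mathbb Q$-basis of its field. Hence its reduced echelon basis is rational and computable. A bounded number of conjugates span it, so the height grows only by a bounded factor. Replace $(Z,Z')$ by a vector of this rational basis with $Z\ne0$.

*(iv) Conversion.* If $W$ belongs to one qubit, we have an anchor. Otherwise $R_jZR_i^{\mathsf T}=Z'$. If $Z^{\mathsf T}Z$ is not scalar, the traceless part of $R_iZ^{\mathsf T}ZR_i^{\mathsf T}=Z'^{\mathsf T}Z'$ is an anchor.

If $Z^{\mathsf T}Z$ is scalar, then $Z=cL$ with $L\in SO(3)$. Both $c^2$ and $c^3=\det Z$ are rational, so $c$ is rational. Put $L'=Z'/c$. Either $L'\notin SO(3)$ and there is no solution, or $R_j=L'R_iL^{-1}$ is a valid rational link. ∎

### C. Phase Equations without a Common Number Field

Ge's algorithm [22] decides in polynomial time whether $\prod\gamma_\mu^{e_\mu}=1$, for non-zero elements $\gamma_\mu$ of one given number field and integers $e_\mu$ written in binary. Our coefficients may jointly generate a field of exponential degree. Multiplicative relations in that setting have been studied by Combot [23]. For completeness we reduce the case needed here to Ge's.

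**Proof of Lemma 3:** Discard the equations with $c_\mu=c'_\mu=0$. In the others, $\alpha_\mu=c'_\mu/c_\mu$ must be defined and have modulus one. For the angles $\phi$ of $t$, the system reads $\Lambda\phi\equiv\arg\alpha\pmod{2\pi}$, where $\Lambda$ has rows $\lambda_\mu$.

The Smith normal form of $\Lambda$ and its transformation matrices are computable in polynomial time [24]. They show that the system is solvable if and only if

$$\beta:=\prod_\mu\alpha_\mu^{e_\mu}=1$$

for each $e$ in a basis of the integer relations among the $\lambda_\mu$. In that case they also give $\phi$ in the stated form.

We first test whether $\beta$ is a root of unity. For the analysis only, let $\mathbb L$ be a Galois number field containing all $\alpha_\mu$. Write $[\gamma]$ for the class of $\gamma$ in $\mathbb L^\times\otimes\mathbb Q$. It vanishes exactly for roots of unity. Equip the finite-dimensional span of all conjugates of the $[\alpha_\mu]$ with a Galois-invariant inner product.

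Averaging over $\mathrm{Gal}(\mathbb L/\mathbb Q(\alpha_\nu))$ is an orthogonal projection $\Pi_\nu$ that fixes $[\alpha_\nu]$. If $\Pi_\nu[\beta]=0$ for all $\nu$, then $[\beta]$ is orthogonal to all $[\alpha_\nu]$ and lies in their span, so it is zero. The converse is clear. Moreover,

$$\Pi_\nu[\beta]=\sum_\mu\frac{e_\mu}{d_{\mu\nu}}\,[\gamma_{\mu\nu}],$$

where $d_{\mu\nu}$ is the degree of $\mathbb Q(\alpha_\mu,\alpha_\nu)$ over $\mathbb Q(\alpha_\nu)$ and $\gamma_{\mu\nu}$ is the corresponding norm of $\alpha_\mu$. These quantities involve only two of the numbers at a time.

After clearing denominators, we must decide whether a power product in the single field $\mathbb Q(\alpha_\nu)$ is a root of unity. In a field of degree $d$, roots of unity have order at most $2d^2$. So we multiply the exponents by $(2d^2)!$, which has polynomially many bits, and apply Ge's algorithm.

If $\beta$ is a root of unity, its order is at most $2\prod_\mu(\deg\alpha_\mu)^2$. Evaluating $\sum_\mu e_\mu\arg\alpha_\mu$ modulo $2\pi$ to polynomially many digits then decides whether $\beta=1$. ∎

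## References

[1] E. L. Hahn, Phys. Rev. **80**, 580 (1950).

[2] P. Wocjan, D. Janzing and T. Beth, Quantum Inf. Comput. **2**, 117 (2002); D. Janzing, P. Wocjan and T. Beth, Phys. Rev. A **66**, 042311 (2002).

[3] T. Schulte-Herbrüggen and A. Spörl, arXiv:quant-ph/0610061.

[4] Y. Mo, T. Lin and X. Wang, arXiv:2506.20570.

[5] J. Lai, M. Jing, E. Huang and X. Wang, arXiv:2607.29382.

[6] C. Nation *et al.*, arXiv:2605.18966 and arXiv:2605.30428.

[7] B. Kraus, Phys. Rev. Lett. **104**, 020504 (2010).

[8] P. Bürgisser, M. L. Doğan, V. Makam, M. Walter and A. Wigderson, arXiv:2102.07727.

[9] J. Chizewer, S. Everett, D. Mithal and Y. Qiao, arXiv:2603.27128.

[10] Y. Zhang, arXiv:2610.00527, building on N. Claudet and S. Perdrix, arXiv:2502.06566.

[11] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry* (Springer, 2006).

[12] J. Klassen and B. M. Terhal, Quantum **3**, 139 (2019).

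[13] D. L. Donoho and P. B. Stark, SIAM J. Appl. Math. **49**, 906 (1989).

[14] V. Arvind, B. Das, J. Köbler and S. Toda, Proc. FSTTCS 2010, LIPIcs **8**, 327.

[15] L. Babai, *Monte-Carlo algorithms in graph isomorphism testing*, technical report, Université de Montréal (1979); M. Furst, J. Hopcroft and E. Luks, Proc. FOCS 1980, p. 36.

[16] M. R. Garey, D. S. Johnson and L. Stockmeyer, Theor. Comput. Sci. **1**, 237 (1976).

[17] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry* (Cambridge University Press, 2006), Ch. 1.

[18] H. W. Lenstra, Jr., Bull. Amer. Math. Soc. **26**, 211 (1992).

[19] L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Ch. 6.

[20] W. C. Waterhouse, *Introduction to Affine Group Schemes* (Springer, 1979), Ch. 11.

[21] G. Hermann, Math. Ann. **95**, 736 (1926); E. W. Mayr and A. R. Meyer, Adv. Math. **46**, 305 (1982), Appendix.

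[22] G. Ge, *Testing equalities of multiplicative representations in polynomial time*, Proc. FOCS 1993, p. 422.

[23] T. Combot, *Computing linear relations between polynomial roots*, Math. Comp.

[24] R. Kannan and A. Bachem, SIAM J. Comput. **8**, 499 (1979).
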